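\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\CZ{\mathrm{CZ}}
\def\HF{\mathrm{HF}}
\def\SH{\mathrm{SH}}
\DeclareMathOperator{\ind}{ind}
\def\ep{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{Symplectic homology of disc cotangent bundles of Euclidean domains via Fourier truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\R^n$ be a smoothly bounded domain with compact closure.
Irie identified the filtered symplectic homology of its disc cotangent bundle with a relative homology group of loops of bounded length in $\bar V$.
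We give a simpler proof.
The Floer complex is equal to the Morse complex of the action on trigonometric polynomials of large degree, and Fej\'er means compare this finite-dimensional model with the loop space.
Neither hybrid moduli spaces nor Morse theory on the loop space is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Equip $T^*\R^n$ with the form $\sum_i dp_i\wedge dq_i$.
Floer and Hofer \cite{FH} attached \textit{symplectic homology} groups $\SH^{[a,b)}_*(U)$ to each bounded open set $U\subset T^*\R^n$ and each action window $[a,b)$.
We are concerned with $U=D^*V:=V\times\{|p|<1\}$, where $V$ is a domain in $\R^n$.
All homology has coefficients in $\Z_2$. Our notation for loops is as follows.
\begin{itemize}
\item $S^1:=\R/\Z$ and $\Lambda:=W^{1,2}(S^1,\R^n)$. The length of $\gamma\in\Lambda$ is $\ell(\gamma)$.
\item For $S\subset\R^n$, $\Lambda(S)$ consists of the loops contained in $S$, and $\Lambda^{<b}(S):=\Lambda(S)\cap\{\ell<b\}$.
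\end{itemize}
The purpose of this note is to give a new proof of the following theorem.

\begin{thm}[Irie \cite{Ir1}]\label{thm:main}
Suppose that $V\subset\R^n$ is a bounded domain with smooth boundary, and that $a<0<b$. There is a natural isomorphism
\[
\SH^{[a,b)}_*(D^*V)\cong H_*\bigl(\Lambda^{<b}(\bar V),\Lambda^{<b}(\bar V)\setminus\Lambda(V)\bigr).
\]
For $0<b<b'$, these isomorphisms form a commutative square with the change of window on the left and the map induced by inclusion on the right:
\[
\xymatrix{
\SH^{[a,b)}_*(D^*V)\ar[r]^-{\cong}\ar[d]&H_*\bigl(\Lambda^{<b}(\bar V),\Lambda^{<b}(\bar V)\setminus\Lambda(V)\bigr)\ar[d]\\
\SH^{[a,b')}_*(D^*V)\ar[r]^-{\cong}&H_*\bigl(\Lambda^{<b'}(\bar V),\Lambda^{<b'}(\bar V)\setminus\Lambda(V)\bigr).
}
\]
\end{thm}

The isomorphism is also natural in $a$ and under inclusions of domains; see Proposition \ref{prop:limit}.

\subsection{Earlier work and the present proof}
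The proof in \cite{Ir1}, like that of its extension to fiberwise convex sets in \cite{Ir2}, follows the hybrid method of Abbondandolo and Schwarz \cite{AbS1}. We know of no other proof.
That method needs a Morse complex on $\Lambda$ for a functional which is in general not $C^2$, and a boundary value problem on the half-cylinder with its own Fredholm and gluing theory.
Compatibility with monotonicity maps takes two more moduli spaces, and each moduli space needs a $C^0$-estimate.

We work only with the Floer trajectories which occur in the definition of $\SH$. There are two steps.

\textbf{Step 1:} For the standard complex structure, cutting off high Fourier modes is a small perturbation of the Floer equation. By the inverse function theorem and compactness, it changes neither the Floer complex nor the monotonicity maps. So Floer homology is the homology of sublevel sets in a finite-dimensional space.

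\textbf{Step 2:} In that space we maximize the action over $p$, which only shifts degrees. Jensen's inequality for the Fej\'er kernel compares the result with the Lagrangian action on $\Lambda$. All maps and homotopies in this comparison are linear.

From \cite{Ir1} we use no result beyond the definition of $\SH$. The textbook facts on Floer complexes and finite-dimensional Morse complexes which we do use are stated in Section 2.

\begin{rem}
Several ideas are borrowed.
Reduction of the action to finitely many Fourier modes is classical; see Conley and Zehnder \cite{CZ}.
The strategy of Step 1 is the one which Lidman and Manolescu \cite{LM} carried out, in a much harder setting, for the Seiberg--Witten equations.
Eliminating the momenta from a finite-dimensional model is an idea of Viterbo \cite{Vit}, who treats closed base manifolds by generating functions; see also Kragh \cite{Kr}.
Hecht \cite{He} and Abbondandolo and Kang \cite{AbK} compare Floer complexes on flat spaces with other Morse complexes, by hybrid moduli spaces.
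Lemma \ref{lem:bound} rests on nonresonance at infinity, as do the estimates in \cite{FH}.
Finally, it was Irie \cite{Ir1} who recovered length as a limit over Hamiltonians $Q(q)+K(p)$ and moved loops by a flow transverse to $\partial V$.
\end{rem}

\subsection{Organization of the paper}
Section 2 collects definitions and standard facts.
Section 3 contains Step 2.
In Section 4 we state the outcome of Step 1 as Theorem \ref{thm:key} and deduce Theorem \ref{thm:main}.
Theorem \ref{thm:key} is proved in Section 5.

\section{Symplectic homology}

\subsection{Hamiltonians}
Identify $T^*\R^n$ with $\C^n$ by $z=p+iq$. The norm of $L^2(S^1)$ is written $\|\cdot\|$.
Let $\cH$ be the set of smooth functions on $S^1\times\C^n$ of the form
\[
H(t,z)=\alpha|z|^2+h(t,z),\qquad \alpha\in(0,\infty)\setminus\pi\Z,
\]
where $h$ and each of its derivatives are bounded.
We write $H\prec H'$ if $H'-H\ge\ep(1+|z|^2)$ for some $\ep>0$.

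The operator $A:=-i\partial_t$ has eigenvalue $2\pi k$ on $e^{2\pi ikt}\C^n$. The action and its $L^2$-gradient are
\[
\cA_H(z)=\int_{S^1}\bigl(p\cdot\dot q-H(t,z)\bigr)\,dt,\qquad \nabla\cA_H(z)=Az-\nabla H(z).
\]
The critical points of $\cA_H$ form the set $\cP(H)$ of $1$-periodic orbits.

\subsection{Truncated Floer homology}
We always use the complex structure $i$, so the Floer equation for $u:\R\times S^1\to\C^n$ is
\begin{equation}\label{eq:floer}
\partial_su+Au-\nabla H_s(u)=0.
\end{equation}
We consider two kinds of \textit{data} $(H_s)_{s\in\R}$, labelled by a number $e$.
\begin{itemize}
\item $e=1$: $H_s=H^-=H^+\in\cH$ does not depend on $s$.
\item $e=0$: $H_s=(1-\rho(s))H^-+\rho(s)H^++\kappa_s$, with $H^-\prec H^+$ in $\cH$ and $\partial_sH_s\ge0$.
Here $\rho$ is a fixed smooth function with $\rho=0$ for $s\le0$, $\rho=1$ for $s\ge1$ and $\rho'>0$ in between, and $\kappa$ is smooth with compact support in $(0,1)\times S^1\times\C^n$.
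\end{itemize}
In both cases the orbits of $H^\pm$ are assumed nondegenerate.
A \textit{Floer trajectory} is a solution $v$ of \eqref{eq:floer} which tends to some $x\in\cP(H^-)$ as $s\to-\infty$ and to some $y\in\cP(H^+)$ as $s\to\infty$. Its \textit{index} is $\ind_\CZ(x)-\ind_\CZ(y)$.
The data are \textit{regular} if $h^\pm$ are constant outside a compact set and
\[
D_v:=\partial_s+A-\nabla^2H_s(v):W^{1,2}(\R\times S^1)\to L^2(\R\times S^1)
\]
is onto for every Floer trajectory $v$. When $e=0$ we also require $H^\pm$ to be regular.
The following facts belong to the construction of Floer homology.

\begin{enumerate}
\item[(F1):] A bounded solution $v$ of \eqref{eq:floer} with finite energy $\int\|\partial_sv\|^2ds$ is a Floer trajectory. It converges exponentially with all derivatives, and $D_v$ is Fredholm with index equal to that of $v$.
Regular data have finitely many trajectories of index $e$, up to translation if $e=1$.
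Counting them defines the differential ($e=1$) and the monotonicity map ($e=0$) on the spaces generated by the orbits with action in $[a,b)$. The homology is $\HF^{[a,b)}_*(H)$. See \cite{FH,SZ}.
\item[(F2):] $\ind_\CZ(x)-n$ is the net number of eigenvalues which pass from positive to negative along the segment from $A-1$ to $A-\nabla^2H(x)$. See \cite{RS,SZ}. The normalization is that of \cite{FH,Ir1}: the origin has index $n$ for $H=|z|^2/2$.
\item[(F3):] If $h$ is constant outside a compact set, then $H$ becomes regular after an arbitrarily small compactly supported perturbation. If $H^-\prec H^+$ are regular, then some small $\kappa$ makes the homotopy regular. See \cite[Theorem 5.1]{FHS} and \cite[Chapters 8 and 11]{AD}.
\end{enumerate}
The references for (F3) treat closed manifolds. Their proofs apply here because all trajectories, for all small perturbations, lie in one ball. This follows from Lemma \ref{lem:bound}, which does not use regularity.

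The group $\SH^{[a,b)}_*(U)$ is the direct limit of $\HF^{[a,b)}_*(H)$, under monotonicity maps, over the admissible Hamiltonians which are negative on $S^1\times\bar U$.
About the admissible class of \cite{FH} or \cite{Ir1}, we need to know only that it contains our regular Hamiltonians and that its members grow at most quadratically.

\begin{lem}\label{lem:between}
If $H\prec H'$ in $\cH$, there is a regular $G$ with $H\prec G\prec H'$. The critical values of $\cA_G$ can be made to avoid any given finite set.
\end{lem}
\begin{proof}
Choose $\tau\in(0,1)$ such that $(1-\tau)H+\tau H'=\alpha|z|^2+h$ has $\alpha\notin\pi\Z$.
Cutting off $h$ outside a ball of large radius $R$ changes this function by at most $CR^{-2}(1+|z|^2)$.
Now apply (F3) and add a small constant.
\end{proof}

\subsection{Morse complex}
When a window $[a,b)$ is understood, we put
\[
M_*(f):=H_*(\{f<b\},\{f<a\})
\]
for any function $f$ on a topological space. If $f\ge f'$, inclusion induces $M_*(f)\to M_*(f')$.

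Let $f,f^\pm$ be Morse functions on a finite-dimensional Euclidean space, with bounded Hessians and proper gradients, for which $a$ and $b$ are regular values. Stable and unstable manifolds refer to the negative gradient flow. We recall two classical facts; see \cite[Section 2]{AbM} and \cite[Appendix A]{AbS2}.

\begin{enumerate}
\item[(M1):] Suppose that $W^u(x)$ is transverse to $W^s(y)$ whenever $\ind x-\ind y\le1$. Then the Morse complex generated by the critical points with values in $[a,b)$ computes $M_*(f)$, compatibly with changes of window.
\item[(M2):] Let $f^\pm$ satisfy the hypothesis of (M1), and let $\psi$ be a diffeomorphism with $f^+\circ\psi\le f^-$. Suppose that $\psi(W^u(x))$ is transverse to $W^s(y)$ whenever $\ind x\le\ind y$. Then counting these intersections for equal indices gives a chain map which induces $\psi_*:M_*(f^-)\to M_*(f^+)$.
\end{enumerate}

We shall take for $\psi$ the flow of $-\nabla f_s$ from $s=0$ to $s=1$, where $f_0=f^-$, $f_1=f^+$ and $\partial_sf_s\le0$.
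The flow $\psi_s$ up to time $s$ satisfies $f^+\circ\psi_s\le f_s\circ\psi_s\le f^-$. Hence in this case $\psi_*$ is the map induced by inclusion.

\section{Loop space homology}

\subsection{Truncated action functionals}
Let $F_N$ be the space of $\R^n$-valued trigonometric polynomials of degree at most $N$. Its dimension is $d_N:=n(2N+1)$.
Put $E_N:=F_N+iF_N$, with the $L^2$ metric, and let $P_N$ be the projection onto the Fourier modes $|k|\le N$. For $H\in\cH$ we define
\[
f^H_N:=\cA_H|_{E_N},\qquad T_N(H):=M_{*+d_N}(f^H_N).
\]
If $H\prec H'$, inclusion induces $T_N(H)\to T_N(H')$.

Call $H\in\cH$ \textit{split} if $H=Q(q)+K(p)$ with $\nabla^2K$ uniformly positive definite.
Put $F_\infty:=L^2(S^1,\R^n)$ and $P_\infty:=1$. For split $H$ and $N\le\infty$, define
\[
S^H_N:\Lambda\cap F_N\to\R,\qquad S^H_N(q):=\max_{p\in F_N}\cA_H(q,p).
\]
By uniform concavity in $p$, the maximizer $\bar p(q)$ is unique and continuous in $q$. The function $S^H_\infty$ is the usual Lagrangian action on $\Lambda$.

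\begin{lem}\label{lem:thom}
For split $H$ and $N<\infty$ there is an isomorphism $M_*(S^H_N)\cong T_N(H)$, natural in $H$ and in the window.
\end{lem}
\begin{proof}
Write $f=f^H_N$, $g=S^H_N$, $F=F_N$, and let $\mathbb D$ be the closed unit ball of $F$.
Choose a continuous $R(q)>\|\bar p(q)\|$ such that $f(q,p)<a$ for $\|p\|\ge R(q)$. Then $\theta(q,w):=(q,R(q)w)$ is a map of pairs
\[
\theta:(\{g<b\},\{g<a\})\times(\mathbb D,\partial\mathbb D)\to(\{f<b\},\{f<a\}).
\]
Its homotopy class does not depend on $R$. One $R$ serves for any two Hamiltonians and windows, so $\theta_*$ is natural. By the K\"unneth formula, it remains to show that $\theta_*$ is bijective.

Let $O:=\{f<b\}\cap\{p\ne\bar p(q)\}$. Pushing $p$ radially away from $\bar p(q)$ through the distance $2R(q)$ decreases $f$ and moves $O$ into $O\cap\{f<a\}$.
So $H_*(O\cup\{f<a\},\{f<a\})=0$ by excision, and $M_*(f)\cong H_*(\{f<b\},O\cup\{f<a\})$.
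The open sets $O$ and $\{g<b\}\times F$ cover $\{f<b\}$. A second excision, followed by the translation $p\mapsto p-\bar p(q)$, therefore identifies this group with the homology of
\[
(\{g<b\},\{g<a\})\times(F,F\setminus\{0\}).
\]
Here $\theta$ becomes $(q,w)\mapsto(q,R(q)w-\bar p(q))$, which is linearly homotopic to the inclusion. Thus $\theta_*$ is bijective.
\end{proof}

\subsection{Fej\'er means}
The Fej\'er mean $\sigma_N:L^2\to F_N$ multiplies the $k$-th Fourier mode by $\max\{0,1-|k|/(N+1)\}$. It is convolution with an even probability density. From the multipliers we read off $\sigma_NP_N=P_N\sigma_N=\sigma_N$ and
\begin{equation}\label{eq:tail}
\|q-P_Nq\|\le\|q-\sigma_Nq\|\le\|\dot q\|/N .
\end{equation}

\begin{lem}\label{lem:fejer}
Let $H\prec H'$ be split. For all large $N$, the operators $P_N$ and $\sigma_N$ induce maps
\[
(P_N)_*:M_*(S^H_\infty)\to M_*(S^{H'}_N),\qquad
(\sigma_N)_*:M_*(S^H_N)\to M_*(S^{H'}_\infty).
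\]
For split $H\prec H'\prec H''$ and large $N$, both $(\sigma_N)_*(P_N)_*$ and $(P_N)_*(\sigma_N)_*$ are the maps induced by inclusion.
\end{lem}
\begin{proof}
Write $H'=Q(q)+K(p)$. Then $S^{H'}_j(q)=I_j(q)-\int Q(q)\,dt$, where
\[
I_j(q):=\max_{p\in F_j}\int_{S^1}\bigl(p\cdot\dot q-K(p)\bigr)\,dt\qquad(j\le\infty)
\]
is a convex function defined on all of $\Lambda$.
We have $\int p\cdot\sigma_N\dot q=\int\sigma_Np\cdot\dot q$, and Jensen's inequality gives $\int K(\sigma_Np)\le\int K(p)$. This proves the second inequality in
\begin{equation}\label{eq:jensen}
I_N(\sigma_Nq)\le I_\infty(\sigma_Nq)\le I_N(q)=I_N(P_Nq)\le I_\infty(q),
\end{equation}
and the other relations are immediate.

The gap between $H$ and $H'$ absorbs the change in the potential term.
Indeed, for $q\in\Lambda\cap F_j$ the maximizer for $H'$ satisfies $\dot q=P_j\nabla K(\bar p)$, so $\|\dot q\|\le C(1+\|\bar p\|)$. Hence, with $\ep'>0$ independent of $j$,
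\begin{align*}
S^{H'}_j(q)&\le\cA_H(q,\bar p)-\ep(1+\|q\|^2+\|\bar p\|^2)\\
&\le S^H_j(q)-\ep'(1+\|q\|_{W^{1,2}}^2).
\end{align*}
On the other hand, $\nabla Q$ grows at most linearly, so $\|q'-q\|\le\|\dot q\|/N$ implies
\[
\Bigl|\int_{S^1}\bigl(Q(q')-Q(q)\bigr)\,dt\Bigr|\le\frac CN(1+\|q\|^2_{W^{1,2}}).
\]
For $N\ge C/\ep'$, these estimates, together with \eqref{eq:tail}, \eqref{eq:jensen} and the convexity of $I_j$, give
\begin{align*}
S^{H'}_N(P_Nq)&\le S^H_\infty(q)&&(q\in\Lambda),\\
S^{H'}_\infty(\sigma_Nq)&\le S^H_N(q)&&(q\in F_N),\\
S^{H'}_j\bigl((1-\tau)q+\tau\sigma_Nq\bigr)&\le S^H_j(q)&&(q\in\Lambda\cap F_j),
\end{align*}
where $j\in\{N,\infty\}$ and $0\le\tau\le1$.
The first two lines define the maps. Both composites are induced by $\sigma_N$, which is homotopic to the inclusion by the third line.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline}
All the analysis is contained in the next theorem, which is proved in Section 5.

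\begin{thm}\label{thm:key}
Let $G$ be regular, and let $a<b$ be regular values of $\cA_G$. For all large $N$ there is an isomorphism
\[
\HF^{[a,b)}_*(G)\cong T_N(G).
\]
Given two such Hamiltonians $G\prec G'$, or two such windows, for all large $N$ these isomorphisms carry the monotonicity map, or the change of window, to the map induced by inclusion.
\end{thm}

For $c\in\R$ put $Y^c:=\{\ell<c\}\cup(\Lambda\setminus\Lambda(\bar V))$. In Section 4.2 we combine Theorem \ref{thm:key} with Section 3 to obtain:

\begin{prop}\label{prop:limit}
For all $a<b$ there is an isomorphism $\SH^{[a,b)}_*(D^*V)\cong H_*(Y^b,Y^a)$. The maps obtained by increasing $a$ or $b$, or by shrinking $V$, correspond to the maps induced by inclusion.
\end{prop}

Now let $a<0<b$. Then $Y^a=\Lambda\setminus\Lambda(\bar V)$, and $Y^b$ is the union of the open sets $Y^a$ and $O:=\{\ell<b\}$. By excision, $H_*(Y^b,Y^a)\cong H_*(O,O\setminus\Lambda(\bar V))$.
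The last ingredient is proved in Section 4.3.

\begin{lem}\label{lem:collar}
The following inclusions induce isomorphisms on homology:
\[
(O,O\setminus\Lambda(\bar V))\longrightarrow(O,O\setminus\Lambda(V))\longleftarrow
\bigl(\Lambda^{<b}(\bar V),\Lambda^{<b}(\bar V)\setminus\Lambda(V)\bigr).
\]
\end{lem}

These isomorphisms and the excision above are induced by inclusions, so they commute with increasing $b$. Theorem \ref{thm:main} follows.

\subsection{Proof of Proposition \ref{prop:limit}}
Let $\cH_V$ consist of the $H\in\cH$ which are negative on $S^1\times\overline{D^*V}$.
Choose a smooth $Q_0\ge0$ with zero set $\bar V$, equal to $|q|^2$ near infinity.
Choose a smooth convex $K_0\ge0$ with zero set $\{|p|\le1\}$, equal to $|p|^2$ plus a constant near infinity.
With $R$ such that $\overline{D^*V}\subset\{|z|<R\}$, put
\[
H^m:=m\bigl(Q_0(q)+K_0(p)\bigr)+(|z|^2-R^2)/m\qquad(m=1,2,\dots).
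\]
These are split elements of $\cH_V$.
Outside any neighborhood of $\overline{D^*V}$ we have $Q_0+K_0\ge c(1+|z|^2)$ for some $c>0$, and $H^m\ge-R^2/m$ everywhere.
So any Hamiltonian of at most quadratic growth which is negative on $S^1\times\overline{D^*V}$ is $\prec H^m$ for large $m$.
Thus $\cH_V$ is directed by $\prec$, and its split elements are cofinal.
By Lemma \ref{lem:between}, its regular elements with $a,b$ as regular values are cofinal too, and they compute $\SH^{[a,b)}_*(D^*V)$.
Below, $H$ runs over the first family and $G$ over the second.

We claim that $\bigcup_H\{S^H_\infty<c\}=Y^c$.
If $\gamma\in\Lambda(\bar V)$, testing with $p=\dot\gamma/|\dot\gamma|$ (and $p=0$ where $\dot\gamma=0$) gives $S^H_\infty(\gamma)\ge\ell(\gamma)$.
Conversely, for any $\gamma\in\Lambda$,
\[
S^{H^m}_\infty(\gamma)\le\int_{S^1}\max_{p\in\R^n}\bigl(p\cdot\dot\gamma-mK_0(p)\bigr)\,dt-m\int_{S^1}Q_0(\gamma)\,dt+\frac{R^2}m .
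\]
The first integrand is integrable and decreases to $|\dot\gamma|$. So the right side tends to $\ell(\gamma)$ if $\gamma\in\Lambda(\bar V)$, and to $-\infty$ otherwise. This proves the claim.
Homology commutes with directed unions of open sets, hence
\begin{equation}\label{eq:union}
\varinjlim_HM_*(S^H_\infty)=H_*(Y^b,Y^a).
\end{equation}

In Theorem \ref{thm:key} and Lemma \ref{lem:fejer}, how large $N$ must be depends on the Hamiltonians. We deal with this by a diagonal argument, most briefly phrased with a fixed nonprincipal ultrafilter $\cU$ on $\N$. We work in one degree at a time.
For $\Z_2$-vector spaces $B_N$, let $[B_N]$ be the quotient of $\prod_NB_N$ in which two sequences are identified if they agree on a set in $\cU$.
Linear maps defined for all large $N$ induce maps of these quotients, and identities valid for all large $N$ persist.
For a constant sequence, the diagonal map $B\to[B]$ is injective. Its image contains every sequence which takes only finitely many values. In particular $[B]=B$ if $B$ is finite.

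Since $\HF^{[a,b)}_*(G)$ is finite, we obtain
\begin{align*}
\SH^{[a,b)}_*(D^*V)&\cong\varinjlim_G\,[T_N(G)]&&\text{(Theorem \ref{thm:key})}\\
&=\varinjlim_H\,[T_N(H)]&&\text{(cofinality in $\cH_V$)}\\
&\cong\varinjlim_H\,[M_*(S^H_N)]&&\text{(Lemma \ref{lem:thom})}\\
&\cong\varinjlim_H\,[M_*(S^H_\infty)]&&\text{(Lemma \ref{lem:fejer})}.
\end{align*}
It remains to remove the last brackets. Given $H$, choose $H\prec H_1\prec G\prec H_2\prec H_3$ in $\cH_V$, with each $H_i$ split.
By Lemmas \ref{lem:thom} and \ref{lem:fejer}, for any one large $N$ the map $M_*(S^H_\infty)\to M_*(S^{H_3}_\infty)$ factors through
\[
T_N(H_1)\to T_N(G)\to T_N(H_2).
\]
The middle group is finite by Theorem \ref{thm:key}, so this map has finite image.
Every element of $[M_*(S^H_\infty)]$ therefore becomes diagonal in $[M_*(S^{H_3}_\infty)]$.
Thus the diagonal maps induce an isomorphism of direct limits, and \eqref{eq:union} gives the desired isomorphism.

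Each step commutes with changes of window; to compare two windows, use those $G$ for which all four endpoints are regular values.
Shrinking $V$ only enlarges the index set $\cH_V$, and the maps attached to given Hamiltonians do not involve $V$. This proves the second assertion. \qed

\begin{rem}
One ultrafilter serves for all $V$, $a$ and $b$. We have not examined whether the resulting natural isomorphism depends on it, or whether it is the same map as that of \cite{Ir1}. Neither point affects Theorem \ref{thm:main} or its applications in \cite{Ir1}.
\end{rem}

\subsection{Proof of Lemma \ref{lem:collar}}
Choose a smooth proper function $r$ on $\R^n$ with $V=\{r<0\}$ and with $\partial V=\{r=0\}$ a regular level.
Choose $\delta>0$ and a compactly supported vector field $Z$ with $dr(Z)=1$ on $\{|r|\le\delta\}$, and let $\varphi_\tau$ be its flow.
The continuous function $\mu(\gamma):=\max_tr(\gamma(t))$ satisfies $\Lambda(\bar V)=\{\mu\le0\}$ and $\Lambda(V)=\{\mu<0\}$.
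We indicate conditions on $\mu$ by subscripts, so the inclusions in the lemma read
\[
(O,O_{>0})\longrightarrow(O,O_{\ge0})\longleftarrow(O_{\le0},O_0).
\]

The map $(\gamma,\tau)\mapsto\varphi_\tau\circ\gamma$ is a homeomorphism from $\{\mu=0\}\times(-\delta,\delta)$ onto $\{|\mu|<\delta\}$, under which $\mu$ becomes $\tau$.
Since $\ell(\varphi_\tau\circ\gamma)\le e^{C|\tau|}\ell(\gamma)$, there is a continuous $\eta:O_0\to(0,\delta)$ such that
\[
\cC:=\{\varphi_\tau\circ\gamma\mid\gamma\in O_0,\ |\tau|<\eta(\gamma)\}\cong O_0\times(-1,1)
\]
is an open subset of $O$.
By excision, $H_*(O_{\ge0},O_{>0})\cong H_*(\cC_{\ge0},\cC_{>0})=0$, which settles the first inclusion.
Again by excision, $H_*(O,O_{\ge0})\cong H_*(O_{\le0}\cup\cC,\cC_{\ge0})$.
Collapsing $\cC_{\ge0}$ to $O_0$ is a deformation retraction of this pair onto $(O_{\le0},O_0)$, which settles the second. \qed

\section{Proof of Theorem \ref{thm:key}}

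In this section, constants $C$ do not depend on $N$. We use the inverse function theorem in the following form.

\begin{lem}\label{lem:ift}
Let $\cF_N$ be $C^1$ maps between two fixed Banach spaces, whose derivatives have a common Lipschitz constant. Suppose that $\cF_N(v)\to0$ and that $d\cF_N(v)$ converges in norm to an isomorphism $D$.
Then there is a ball about $v$ in which, for all large $N$, $\cF_N$ has exactly one zero $v_N$. Moreover $v_N\to v$, and $d\cF_N(v_N)$ is invertible.
\end{lem}
\begin{proof}
For large $N$, the map $u\mapsto u-D^{-1}\cF_N(u)$ has derivative of norm at most $1/2$ on a fixed small closed ball about $v$, and it moves $v$ by $o(1)$. Apply the contraction principle.
\end{proof}

The third $z$-derivatives of our Hamiltonians are bounded, and $W^{1,2}\subset L^4$ on $S^1$ and on $[0,1]\times S^1$. So on both domains $u\mapsto\nabla H(u)$ is a $C^1$ map $W^{1,2}\to L^2$ with Lipschitz derivative. This gives the first hypothesis of Lemma \ref{lem:ift} in both applications below.

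\subsection{Critical points}
Fix $H\in\cH$ and write $f_N=f^H_N$. We allow $N=\infty$, with $E_\infty:=W^{1,2}(S^1,\C^n)$. For $z\in E_N$,
\[
\nabla f_N(z)=Az-P_N\nabla H(z)=(A-2\alpha)z-P_N\nabla h(z).
\]
Since $\alpha\notin\pi\Z$, the operator $A-2\alpha:W^{1,2}\to L^2$ is invertible. Hence
\begin{equation}\label{eq:proper}
\|z\|_{W^{1,2}}\le C\bigl(1+\|\nabla f_N(z)\|\bigr)\qquad(z\in E_N).
\end{equation}
In particular, for finite $N$ the gradient of $f_N$ is proper. Its Hessian is clearly bounded.

\begin{lem}\label{lem:crit}
Suppose that the orbits of $H$ are nondegenerate. For large $N$ there is a bijection $x\mapsto x_N$ from $\cP(H)$ to the critical set of $f_N$, with $x_N\to x$ in $W^{1,2}$. Each $x_N$ is nondegenerate, with Morse index $\ind_\CZ(x)+d_N$.
\end{lem}
\begin{proof}
The zeros of $z\mapsto Az-P_N\nabla H(z)$, regarded as a map $W^{1,2}\to L^2$, lie in $E_N$ and are the critical points of $f_N$.
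By \eqref{eq:tail}, Lemma \ref{lem:ift} applies at each $x\in\cP(H)$ and gives a nondegenerate critical point $x_N$.
Conversely, a sequence of critical points $z_N$ with $N\to\infty$ is bounded in $W^{1,2}$ by \eqref{eq:proper}. A subsequence converges in $L^2$, and then in $W^{1,2}$ because $z_N=(A-2\alpha)^{-1}P_N\nabla h(z_N)$.
The limit is an orbit $x$, so eventually $z_N=x_N$ by uniqueness.
The same compactness shows that $\cP(H)$ is finite.

For the index, consider the path of self-adjoint operators
\[
A-P_N\bigl(1-\tau+\tau\nabla^2H(x_N)\bigr)P_N\qquad(0\le\tau\le1).
\]
By \eqref{eq:tail} it converges to the path in (F2), uniformly in the norm of operators $W^{1,2}\to L^2$. So the two paths have the same spectral flow for large $N$.
On $E_N^\perp$ our path is constant and invertible. On $E_N$ it joins $A-1$, which has index $2n(N+1)=d_N+n$, to the Hessian of $f_N$ at $x_N$. The formula follows.
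\end{proof}

\subsection{$C^0$-estimate and compactness}
Fix data $(H_s)$ of either kind $e\in\{0,1\}$. Let $X^k$ be the Banach space of maps $u:\R\times S^1\to\C^n$ with
\[
\|u\|_k:=\sup_{s\in\R}\|u\|_{W^{k,2}([s,s+1]\times S^1)}<\infty,
\]
and define
\[
\cF_N:X^1\to X^0,\qquad\cF_N(u):=\partial_su+Au-P_N\nabla H_s(u).
\]
If $\cF_N(u)=0$ and $|k|>N$, the $k$-th Fourier coefficient of $u$ is a bounded solution of $c'+2\pi kc=0$, so it vanishes.
Thus for finite $N$ the zeros of $\cF_N$ are exactly the bounded solutions of $\partial_su=-\nabla f^{H_s}_N(u)$ in $E_N$. We call them \textit{$N$-trajectories}.
We take $N$ so large that Lemma \ref{lem:crit} applies to $H^\pm$. Then each $N$-trajectory runs from some $x_N$ to some $y_N$, with $x\in\cP(H^-)$ and $y\in\cP(H^+)$.
By an $\infty$-trajectory we mean a Floer trajectory.

\begin{lem}\label{lem:bound}
Every $N$-trajectory $u$, where $N\le\infty$, has energy at most $C$ and satisfies $\|u\|_2\le C$. In particular, the trajectories are uniformly $C^0$-bounded. The constant depends only on $\alpha^\pm$ and on $C^2$-bounds for $h^\pm$ and $\kappa$.
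\end{lem}
\begin{proof}
Since $\partial_sH_s\ge0$, the energy $\int\|\partial_su\|^2ds$ is at most the difference of the actions at the two ends. This is bounded by \eqref{eq:proper}.
So within distance $2$ of any $s$ there is an $s'\notin[0,1]$ with $\|\partial_su(s')\|\le C$.
Then \eqref{eq:proper} for $H^\pm$ bounds $\|u(s')\|$, and the energy bounds $\|u(s)-u(s')\|$ by the Cauchy--Schwarz inequality. Hence $\sup_s\|u(s)\|\le C$.

The equation gives $\|\partial_tu(s)\|\le\|\partial_su(s)\|+C$, so $\|u\|_1\le C$. It follows that
\[
\|(\partial_s+A)u\|_1=\|P_N\nabla H_s(u)\|_1\le\|\nabla H_s(u)\|_1\le C.
\]
The interior $L^2$ estimate for the Cauchy--Riemann operator $\partial_s+A$ now bounds $\|u\|_2$.
\end{proof}

From now on the data are regular. When $e=1$ we consider only $x\ne y$, since a gradient line from $x_N$ to itself is constant.

\begin{lem}\label{lem:compact}
Let $N_\nu\to\infty$, and let $u_\nu$ be an $N_\nu$-trajectory from $x_{N_\nu}$ to $y_{N_\nu}$. Suppose that $\ind_\CZ(x)-\ind_\CZ(y)\le e$.
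Then equality holds, and a subsequence converges in $X^1$, after translations if $e=1$, to a Floer trajectory from $x$ to $y$.
\end{lem}
\begin{proof}
This is the usual breaking argument.
By Lemma \ref{lem:bound}, any sequence of translates $u_\nu(\cdot+s_\nu)$ has a subsequence which converges in $W^{1,2}_{\mathrm{loc}}$. The limit is bounded, has finite energy and solves a Floer equation, so it is a Floer trajectory by (F1). It belongs to $H^\pm$ if $s_\nu\to\pm\infty$.

Pass to a subsequence with \textit{centers} $s^1_\nu<\dots<s^k_\nu$, whose mutual distances tend to infinity, such that each $u_\nu(\cdot+s^j_\nu)$ converges to a trajectory $v^j$ which is nonconstant in $s$.
When $e=0$ we require one center to be $0$, and allow its limit to be constant.
The energy of a nonconstant trajectory of $H^\pm$ is a positive difference of two of the finitely many critical values. So $k$ is bounded, and we choose the subsequence and centers with $k$ maximal.

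By maximality, every limit of translates whose distance from all centers tends to infinity is a periodic orbit.
So for each $\delta>0$ there is $R$ with the following property. For large $\nu$ and every $s$ at distance at least $R$ from all centers, $u_\nu$ is $\delta$-close to a periodic orbit in $W^{1,2}([s,s+1]\times S^1)$.
For small $\delta$, this orbit does not change as $s$ varies in one of the $k+1$ intervals concerned. It is $x$ on the first interval and $y$ on the last.
Hence $k\ge1$, and $v^1,\dots,v^k$ form a chain of trajectories from $x$ to $y$.

By regularity, a nonconstant trajectory of $H^\pm$ has index at least $1$, and a trajectory of the homotopy has index at least $0$. Therefore
\[
e\ge\ind_\CZ(x)-\ind_\CZ(y)\ge k-1+e .
\]
So $k=1$ and equality holds. Local convergence to $v^1$, together with $\delta$-closeness to $x$ and $y$ on the two ends for every $\delta$, gives convergence in $X^1$.
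\end{proof}

\subsection{Comparison of trajectories}

\begin{lem}\label{lem:bijection}
Suppose that $\ind_\CZ(x)-\ind_\CZ(y)=e$. For large $N$, the $N$-trajectories from $x_N$ to $y_N$ are transverse intersections in the sense of \textup{(M1)} or \textup{(M2)}. They are in bijection with the Floer trajectories from $x$ to $y$, both sets being taken modulo translation if $e=1$.
\end{lem}
\begin{proof}
Let $v$ be one of the finitely many Floer trajectories. If $e=1$, choose one representative in each translation class, with $\partial_sv\not\equiv0$ on $[0,1]\times S^1$, and put
\[
\lambda(\xi):=\int_{[0,1]\times S^1}\langle\xi,\partial_sv\rangle\,ds\,dt .
\]
If $e=0$, put $\lambda:=0$. By regularity, $(D_v,\lambda):W^{1,2}\to L^2\oplus\R^e$ is an isomorphism.

It is also an isomorphism $X^1\to X^0\oplus\R^e$. To see this, let $w(s)=e^{-\delta|s-r|}$ with $r\in\R$. The operator
\[
\zeta\mapsto\bigl(wD_v(\zeta/w),\,w(0)\lambda(\zeta/w)\bigr)
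\]
differs from $(D_v,\lambda)$ by $O(\delta)$ in norm, uniformly in $r$.
So for a fixed small $\delta>0$, $(D_v,\lambda)$ is bijective between the $w$-weighted spaces, and
\[
\|w\xi\|_{W^{1,2}}\le C\bigl(\|wD_v\xi\|_{L^2}+|\lambda(\xi)|\bigr)\le C'\bigl(\|D_v\xi\|_0+|\lambda(\xi)|\bigr)
\]
uniformly in $r$. As sets, the weighted spaces do not depend on $r$, and they contain $X^1$ and $X^0\oplus\R^e$ respectively. Taking the supremum over $r$ bounds $\|\xi\|_1$ and proves the assertion.

Since $v$ and $\partial_tv$ are bounded, \eqref{eq:tail} shows that
\[
\cF_N(v)=(1-P_N)\nabla H_s(v),\qquad d\cF_N(v)-D_v=(1-P_N)\nabla^2H_s(v)
\]
are $O(1/N)$, in $X^0$ and as an operator $X^1\to X^0$ respectively.
Apply Lemma \ref{lem:ift} to $u\mapsto(\cF_N(u),\lambda(u-v))$. We obtain $N$-trajectories $v_N\to v$ in $X^1$, which must run from $x_N$ to $y_N$, and $\ker d\cF_N(v_N)$ has dimension $e$.
This kernel consists of the bounded solutions of the linearized gradient equation in $E_N$. It is thus the intersection of the tangent spaces of $W^u(x_N)$ (moved by the flow $\psi$ if $e=0$) and $W^s(y_N)$.
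By Lemma \ref{lem:crit} the Morse indices differ by $e$, so the intersection is transverse.

The assignment $v\mapsto v_N$ is injective for large $N$. This is clear if $e=0$. If $e=1$ and $v_N=v'_N(\cdot+r_N)$ for infinitely many $N$, then $\|v-v'(\cdot+r_N)\|_1\to0$. As $x\ne y$, the $r_N$ are bounded, so $v$ is a translate of $v'$.

Suppose that it is not surjective for infinitely many $N$. By Lemma \ref{lem:compact}, some sequence $u_\nu$ of omitted trajectories converges in $X^1$ to one of the chosen $v$.
If $e=1$, the function $r\mapsto\lambda(v(\cdot+r)-v)$ has positive derivative at $0$. By the intermediate value theorem, after translations tending to $0$ we may therefore assume $\lambda(u_\nu-v)=0$.
In either case, uniqueness in Lemma \ref{lem:ift} gives $u_\nu=v_{N_\nu}$ for large $\nu$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:key}}]
Take the constant data $G$, so that $e=1$, and let $N$ be large.
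By Lemma \ref{lem:compact}, $f^G_N$ has no nonconstant gradient lines of index difference less than $1$. By Lemma \ref{lem:bijection}, those of index difference $1$ are transverse and correspond to the Floer trajectories.
So by Lemma \ref{lem:crit}, $x\mapsto x_N$ identifies the Floer complex of $G$ with the Morse complex of $f^G_N$, raising degrees by $d_N$.
Since $f^G_N(x_N)\to\cA_G(x)\notin\{a,b\}$, it respects the window. Now (M1) gives the isomorphism and its compatibility with changes of window.

For $G\prec G'$, take a regular homotopy from (F3).
The same lemmas with $e=0$ show that, for large $N$, the hypothesis of (M2) holds and its chain map equals the Floer monotonicity map.
As noted after (M2), it induces the same map on homology as the inclusion.
\end{proof}

\end{document}
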